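\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}

\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\s}{\Sigma}
\newcommand{\del}{\partial}
\newcommand{\bcs}{\mathbin{\natural}}

\title[The growth rate of tunnel number]
{A short proof of the Kobayashi--Rieck bound on the growth rate of
tunnel number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kobayashi and Rieck showed that the tunnel number of a knot $K$ has
growth rate at most $(n-1)/n$ when $K$ has $n$ bridges with respect
to a Heegaard surface of genus $t(K)$. We prove this by exhibiting
the tunnels. If a knot is tied into each bridge on one side of the
surface, then the exterior on that side is the boundary connected sum
of a handlebody and $n$ knot exteriors, while the other side
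contributes only 2-handles.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The subject of this note is the tunnel number $t(mK)$ of the
connected sum $mK$ of $m$ copies of a knot $K$ in a closed orientable
3-manifold $M$. (Definitions are collected in
Section~\ref{sec:prelims}.) Any two knots satisfy
\begin{equation}
\label{eq:two}
t(K_1 \# K_2) \le t(K_1) + t(K_2) + 1,
\end{equation}
and so, by induction,
\begin{equation}
\label{eq:many}
t(mK) \le m\,t(K) + (m-1).
\end{equation}
To measure how many of the $m-1$ extra tunnels are needed, Kobayashi
and Rieck \cite{KR1} introduced the \emph{growth rate}
$$gr_t(K) = \limsup_{m \to \infty} \frac{t(mK) - m\,t(K)}{m-1}.$$

Write $g(\cdot)$ for Heegaard genus and $E(K)$ for the exterior of
$K$. We give a new proof of their main theorem
\cite[Theorem~1.2]{KR1}:

\begin{thm}[Kobayashi--Rieck]
\label{thm:main}
Assume that $g(M) < g(E(K))$, and let $n$ be the bridge index of $K$
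with respect to Heegaard surfaces of genus $t(K)$. Then
$$gr_t(K) \le \frac{n-1}{n},$$
and Inequality~\eqref{eq:many} is strict for every $m > n$.
\end{thm}

All of the topology is in the next proposition, which is proved
directly from the definitions.

\begin{pro}
\label{pro:tie}
If $K$ has a genus $g$, $n$-bridge presentation, then for any knots
$K_1, \dots, K_n$ in closed orientable 3-manifolds,
$$t(K \# K_1 \# \cdots \# K_n) \le (g+n-1) + t(K_1) + \cdots + t(K_n).$$
\end{pro}

Inequality~\eqref{eq:two} is the case where $K$ is the unknot in
$S^3$ with a genus 0, 2-bridge presentation, so even that inequality
need not be assumed.

The characterization of knots of growth rate 1 given in \cite{KR1}
follows at once.

\begin{cor}[Kobayashi--Rieck]
\label{cor:iff}
We have $gr_t(K) < 1$ if and only if $g(M) < g(E(K))$. Otherwise
equality holds in \eqref{eq:many} for all $m$.
\end{cor}

\begin{proof}
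A Heegaard surface for a knot exterior is also one for the ambient
manifold, so $g(M) \le g(E(K))$. By Theorem~\ref{thm:main}, only the
case $g(M) = g(E(K))$ remains. Heegaard genus of closed orientable
3-manifolds is additive under connected sum (Haken \cite{haken}), so
in this case
$$t(mK) + 1 = g(E(mK)) \ge g(\#_{i=1}^m M) = m\,g(M) = m\,(t(K)+1).$$
This is the reverse of \eqref{eq:many}.
\end{proof}

\begin{rmk}
By \eqref{eq:two} the positive sequence $t(mK)+1$ is subadditive, so
$(t(mK)+1)/m$ converges by Fekete's lemma. The upper limit defining
$gr_t(K)$ is therefore always a limit. This answers the second part
of \cite[Question~1.13]{KR1}; it is not used below.
\end{rmk}

We now compare our argument with earlier ones. The proof in
\cite{KR1} drills $n$ meridians out of $E(K)$, constructs a Heegaard
splitting of the resulting manifold $E(K)^{(n)}$, and amalgamates it
with splittings of copies of $E(K)$. A criterion involving Hopf
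spanning annuli then shows that either \eqref{eq:many} is strict for
$m=n$ or $nK$ has a primitive meridian. The two cases are treated
separately, the second by a result of Morimoto \cite{morimoto}. The
simplest previous proof we know is the later one in
\cite[Sections~4--7]{KR2}, which has no case distinction and gives a
sharper bound. It still requires the Heegaard splitting of
$E(K)^{(n)}$, a decomposition of $E(mK)$ along swallow follow tori,
and amalgamation. Our proof uses none of these three ingredients, and
for closed $M$ it also gives the sharper bound (see
Inequality~\eqref{eq:bound}).

What we offer is the proof, not the inequalities.
Proposition~\ref{pro:tie} can also be deduced from
\cite[Corollary~6.4]{KR2} and the splitting of $E(K)^{(n)}$, and the
idea of allotting one summand to each bridge is implicit in both
\cite{KR1} and \cite{KR2}. The case $n=1$, $g=t(K)$ is due to
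Morimoto \cite[Proposition~1.3]{morimoto}. The $g+n-1$ tunnels used
below are those of the familiar bound $t(K) \le g+n-1$. For related
constructions, in which a connected sum is fitted to a tangle
decomposition, see Kobayashi \cite{kobayashi} and Schirmer
\cite[Lemma~3.5]{schirmer}.

\section{Preliminaries}
\label{sec:prelims}

We use the piecewise linear category. Manifolds are compact, and both
manifolds and knots are oriented. We write $N(\cdot)$ for a regular
neighborhood. The \emph{exterior} of a knot, or of a union of
properly embedded arcs, is the closure of the complement of its
regular neighborhood.

\subsection{Tunnel number}
\label{subsection:tunnel}

Let $X$ be a connected 3-manifold with nonempty connected boundary. A
\emph{tunnel system} for $X$ is a finite, possibly empty, set of
disjoint properly embedded arcs whose exterior is a handlebody. The
least number of arcs in such a system is denoted by $t(X)$. For a
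knot we put $t(K) = t(E(K))$; as usual, $t(K) = g(E(K)) - 1$. The
\emph{boundary connected sum} $X \bcs Y$ is formed by identifying a
disk in $\del X$ with a disk in $\del Y$.

\begin{lem}
\label{lem:rules}
For manifolds $X$ and $Y$ as above:
\begin{enumerate}
\item[(a)] $t(X \bcs Y) \le t(X) + t(Y)$.
\item[(b)] If $X$ is obtained from $Y$ by attaching $k$ disjoint
2-handles, then $t(X) \le t(Y) + k$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Isotope minimal tunnel systems for $X$ and $Y$ so that their
endpoints miss the gluing disks. The exterior of their union is a
boundary connected sum of two handlebodies, hence a handlebody.

(b) Isotope a minimal tunnel system $\tau$ for $Y$ so that its
endpoints miss the attaching annuli, and add the $k$ cocore arcs of
the 2-handles. Drilling out a cocore removes its handle, so the
exterior of these arcs in $X$ is the exterior of $\tau$ in $Y$.
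\end{proof}

\subsection{Connected sum}
\label{subsection:sum}

A \emph{trivial ball pair} is a copy of
$(D^2 \times I, \{0\} \times I)$. Given a knot $J$ in a closed
manifold $P$, cut $N(J)$ along two meridian disks into two trivial
ball pairs. Delete the interior of one of them from $(P,J)$ and call
the result $(P^\circ, J^\circ)$. The other is a regular neighborhood
of the arc $J^\circ$ in $P^\circ$. Hence
\begin{equation}
\label{eq:arc}
\text{the exterior of $J^\circ$ in $P^\circ$ is $E(J)$.}
\end{equation}
The knot $K \# J \subset M \# P$ is obtained by replacing any trivial
ball pair in $(M,K)$ with $(P^\circ, J^\circ)$, respecting
orientations. The result does not depend on the ball, and the
operation is commutative and associative.

\subsection{Generalized bridge number}
\label{subsection:bridge}

Let $n \ge 1$. A \emph{genus $g$, $n$-bridge presentation} of $K$
(Doll \cite{doll}) is a genus $g$ Heegaard splitting
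$M = U \cup_\s V$, with $\s$ transverse to $K$, such that $K$ meets
each handlebody in $n$ arcs that are parallel into $\s$ across
disjoint disks. Taking regular neighborhoods of these disks gives
\begin{equation}
\label{eq:balls}
U = U_0 \cup A_1 \cup \cdots \cup A_n, \qquad
V = V_0 \cup B_1 \cup \cdots \cup B_n.
\end{equation}
Here $V_0$ is a genus $g$ handlebody missing $K$, the $B_i$ are
disjoint balls, each $B_i \cap V_0$ is a disk, and each
$(B_i, K \cap B_i)$ is a trivial ball pair. The same holds for $U_0$
and the $A_i$.

The least $n$ for a given $g$ is the \emph{bridge index} with respect
to Heegaard surfaces of genus $g$. Every knot can be put in bridge
position with respect to every Heegaard surface: push it off the
spines into $\s \times I$, then pull its maxima up and its minima
down. The hypothesis $g(M) < g(E(K))$ of Theorem~\ref{thm:main} says
that $M$ has a Heegaard surface of genus $t(K)$, and its only role is
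to ensure that $n$ exists.

\section{The proof}
\label{sec:proof}

\begin{proof}[Proof of Proposition~\ref{pro:tie}]
Let $M_i$ be the manifold containing $K_i$, and decompose $U$ and $V$
as in \eqref{eq:balls}. Form $L = K \# K_1 \# \cdots \# K_n$ by
replacing each $(B_i, K \cap B_i)$ with $(M_i^\circ, K_i^\circ)$.
This leaves $(U, K \cap U)$ unchanged and turns $V$ into
$V' = V_0 \cup M_1^\circ \cup \cdots \cup M_n^\circ$.

Let $Y$ be the exterior of $L \cap V'$ in $V'$. Each $M_i^\circ$
meets $V_0$ in a disk that misses $L$, so by \eqref{eq:arc}
$$Y \cong V_0 \bcs E(K_1) \bcs \cdots \bcs E(K_n).$$
Since $t(V_0) = 0$, Lemma~\ref{lem:rules}(a) gives
$t(Y) \le t(K_1) + \cdots + t(K_n)$.

On the other side, choose $g$ disjoint meridian disks that cut $U_0$
into a ball and miss the disks $U_0 \cap A_i$. Adding the disks
$U_0 \cap A_i$ for $2 \le i \le n$, we obtain $g+n-1$ disjoint disks
$D_j \subset U$ that miss $K$. Removing thin product neighborhoods
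$D_j \times I$ from $(U, K \cap U)$ leaves $n$ trivial ball pairs.
These alternate along $L$ with the $n$ tubes of $N(L \cap V')$, and
are glued to them along the end disks of the tubes. The union is a
solid torus with core $L$, which we take as $N(L)$. What remains of
$U \cup V'$ is
$$E(L) = Y \cup \bigcup_{j=1}^{g+n-1} (D_j \times I),
\qquad \text{where } (D_j \times I) \cap Y = \del D_j \times I.$$
Thus $E(L)$ is $Y$ with $g+n-1$ two-handles attached, and
Lemma~\ref{lem:rules}(b) gives $t(L) \le (g+n-1) + t(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $t = t(K)$. Take any genus $g$, $n$-bridge presentation of $K$
with $g \le t$, and put $d = t+1-g$. The theorem is the case $d=1$.

For $m > n$, apply Proposition~\ref{pro:tie} with $K_n = (m-n)K$ and
$K_i = K$ for $i < n$:
\begin{align*}
t(mK) &\le (g+n-1) + (n-1)t + t((m-n)K) \\
      &= t((m-n)K) + n(t+1) - d.
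\end{align*}
Given $m \ge 1$, use this $\lfloor (m-1)/n \rfloor$ times, and then
apply \eqref{eq:many} to the remaining summands, of which there is at
least one. The result is
\begin{equation}
\label{eq:bound}
t(mK) \le mt + (m-1) - d \left\lfloor \frac{m-1}{n} \right\rfloor .
\end{equation}
Hence \eqref{eq:many} is strict for $m > n$. Subtracting $mt$,
dividing by $m-1$ and letting $m \to \infty$ gives
$gr_t(K) \le 1 - d/n$, which for $d=1$ is the required bound.
\end{proof}

\begin{rmk}
The bound $gr_t(K) \le 1 - d/n$ for all $d \ge 1$ is
\cite[Proposition~7.1]{KR2}.
\end{rmk}

\section{Example}
\label{sec:example}

Morimoto, Sakuma and Yokota \cite{MSY} found knots $K \subset S^3$
with $t(K) = 1$ and $t(2K) = 3$. Their bridge index with respect to
the Heegaard torus is $n=2$ \cite[Section~4]{KR1}. Since equality
holds in \eqref{eq:many} for $m=2$, the range $m > n$ in
Theorem~\ref{thm:main} cannot be enlarged to $m \ge n$.

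For $3K$, Inequality~\eqref{eq:many} allows five tunnels, and the
construction above exhibits a system of four. Tie a copy of $K$ into
each of the two bridges in the solid torus $V$, and use one tunnel
for each copy. The other two tunnels lie in the solid torus $U$: one
is dual to a meridian disk, and the other is dual to a disk
separating the two bridges. In general \eqref{eq:bound} gives
$t(mK) \le \lfloor 3m/2 \rfloor$ for these knots.

\end{document}
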